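# Longest-edge bisection degenerates on every simplex of large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito, Kalmanovich and Solomon conjectured that almost every simplex of sufficiently large dimension has a degenerating branch under longest-edge bisection. We prove that every such simplex has one, however ties are broken.

## 1. Introduction

Longest-edge bisection cuts a simplex in two through the midpoint of a longest edge and repeats this on both halves. A *rule* chooses, in any way, a longest edge at each node of the resulting binary tree. The quality of a $d$-simplex is
$$\vartheta(\Delta)=\operatorname{vol}_d(\Delta)/\operatorname{diam}(\Delta)^d,$$
and a branch *degenerates* if $\vartheta\to0$ along it.

**Previous results.** Triangles never degenerate [RS] and produce finitely many similarity classes [St, Ad]. Kearfott [Ke] proved that diameters tend to zero in every dimension, and asked for a positive lower bound on the ratio of the shortest edge to the longest.

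Degenerating tetrahedra were found by Korotov [Ko] and by Adiprasito, Kalmanovich and Solomon [AKS]. Korotov and Křížek [KK] gave explicit families in every dimension $d\ge3$. The strongest results are in [AKS]. For $d\ge4$, a nonempty open set of simplices has degenerating branches, and a simplex with independent Gaussian vertices has one with probability at least $1-e^{-cd}$. All these results need an initial simplex with a face of special shape. Conjecture 1.5 of [AKS] asserts that almost every simplex of sufficiently large dimension has a degenerating branch.

We prove the conjecture with no exceptional set.

**Theorem 1.** *There is $d_0$ such that, for every $d\ge d_0$, every $d$-simplex and every rule, some branch degenerates. Along this branch the ratio of the shortest edge to the longest has lower limit $0$.*

Bad elements are also not rare.

**Corollary 2.** *For $d\ge d_0$ and $\epsilon>0$ there is $k_0=k_0(d,\epsilon)$ such that, for every $d$-simplex, every rule and every $k\ge k_0$, at least a fraction $2^{-k_0}$ of the simplices of generation $k$ have $\vartheta<\epsilon$. For almost every point of the initial simplex, the simplices containing it satisfy $\liminf\vartheta=0$.*

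Thus, in high dimension, no initial simplex and no tie-breaking scheme gives a shape-regular refinement or finitely many similarity classes. This includes the regular simplex, for which minimizing the number of classes over all rules was studied in [ACH]. Our $d_0$ comes from Ramsey's theorem, and we do not compute it.

**Outline.** By Ramsey's theorem, a large vertex set contains a long sequence whose differences $z_j-z_i$ and $z_l-z_k$, for $i<j<k<l$, are either always nearly orthogonal or never so.

In the first case we use the differences as building blocks to reach an explicit open set of degenerating faces (§§3–4). In the second case a Euclidean algorithm on a small cluster of vertices produces an edge nearly perpendicular to a long edge. Enlarging the new edge lengthens the long edge relative to a designated short one (§5). Preparing this process costs a bounded factor (§6), while the gain can be made arbitrarily large. Vertices used as tools remain in the simplex, so the process can be repeated forever in a fixed dimension.

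## 2. Basic operations

### Positions

Fix a simplex and a rule. We say that the rule *announces* an edge. Choosing a child means *moving* one endpoint *toward* the other, that is, replacing it by the midpoint.

The midpoint of a longest edge, of length $D$, is within $\frac{\sqrt3}2D$ of every point of the simplex. Hence each vertex is moved only $O(1+\log(D/D'))$ times before the diameter falls to $D'$.

A *position* is a set of vertices of the current simplex. We *delete* a point by removing it from the position. Deleted points stay in the simplex and are moved whenever they belong to an announced edge. By the preceding bound, an edge of the position is always announced eventually, and it is a longest edge of the position. So we can work with the position alone, as in [AKS, Lemma 3.9]. We rescale by homotheties freely.

Let $\phi(X)$ be the smallest altitude of $X$ divided by its diameter. If $X$ is a position in $\Delta$, then $\vartheta(\Delta)\le\phi(\Delta)\le\phi(X)$. We *win* if we produce a branch along which $\phi\to0$ and the edge ratio has lower limit $0$.

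### Rounds

Suppose a position consists of two clusters whose diameters are at most one tenth of their distance. While both contain unmoved points, every announced edge joins two unmoved points, one from each cluster. A *round* lasts until one cluster is used up.

A *needle* $(C;q)$ is such a position in which one cluster is a single point $q$. Its *width* is $\operatorname{diam}C/\operatorname{dist}(q,C)$. The points of $C$ are announced in order of decreasing distance from $q$. A *fork* $(C;\alpha,\beta)$ is such a position in which one cluster consists of two *tips*.

For a needle we use three rounds. The first two are followed by the rescaling $y\mapsto2y-q$.

- **Switch.** Move the points of $C$ until only the last one, $b$, remains. Then move $q$. The result is $(C;2b-q)$.
- **Peel.** Move the points of $C$ until two remain. When one of them, $a$, is announced, move $q$. If $b$ is the other, the result is the fork $(C\setminus\{b\};\,2a-q,\,2b-q)$.
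- **Approach.** Move $q$ toward the first announced point $a$. The result is $(C;(q+a)/2)$.

For a fork we also use three rounds.

- **Pull.** Move every point of $C$ toward its farther tip. Rescale by $2$ about the tip used by a chosen reference point. Points using that tip are unchanged, and the others are displaced by $\pm(\beta-\alpha)$. The line through the tips is unchanged, and their distance doubles.
- **Graft at the first point.** When the first edge $z\gamma$ is announced, move the tip $\gamma$. Move all of $C$ toward the other tip $\gamma'$ and rescale. The result is $(C\cup\{z+\gamma-\gamma'\};\gamma')$.
- **Graft at the last point.** Pull until one point $z$ remains. When $z\gamma$ is announced, move $\gamma$, then move $z$ toward $\gamma'$ and rescale about $\gamma$. The new cluster is the one a pull would give, together with $z+\gamma'-\gamma$. The far point is $2\gamma'-\gamma$.

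A pair $v,v'$ is *carried* through a round if it is left alone or replaced by its two midpoints with a common point. If the position has diameter of order $1$, then $\phi=O(|v-v'|)$ throughout such a round. This also holds between the two moves, since $(v+q)/2$ is within $|v-v'|/2$ of the segment $v'q$.

### Repeated pulls

For a fork, write $\beta-\alpha=\ell n$ with $|n|=1$. The *foot* of $z$ is $t(z)=\langle z-\alpha,n\rangle/\ell$. A pull replaces $t$ by $t/2$ if $t>\frac12$, by $(t+1)/2$ if $t<\frac12$, and by either if $t=\frac12$. Put
$$\mathcal B=\{2^k,\ 1-2^k:\ k\ge-1\}.$$
Call a subset of $C$ *coherent* if its feet lie in one component of $\mathbb R\setminus\mathcal B$.

**Lemma 3.** *Under repeated pulls:*

1. *All points of a coherent set always use the same tip.*
2. *After $k$ pulls, a foot that started at $t$ is within $2^{-k}(|t|+1)$ of $\{\frac13,\frac23\}$.*
3. *$C$ splits into four classes such that every difference $u$ within a class changes by at most $4|\langle u,n\rangle|$.*

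*Proof.* Each point uses one tip, say $\alpha$, in its first $j+1$ pulls and then alternates. Its initial foot then lies in $[2^{j-1},2^j]$. This gives (1) and (2).

For (3), classify points by their first tip and the parity of $j$. If $j<j'$ occur in one class, the two points use the same tips after $j'$ pulls. Their difference therefore changes by at most $2^{j'}\ell$, while their initial feet differ by at least $2^{j'-2}$. ∎

In §§4 and 6 we consider a sequence of hypothetical counterexamples and pass to subsequences freely. *Many* means a number tending to infinity, and $A\ll B$ means $A=o(B)$.

## 3. An open set of winning positions

Let $p_0,p_1,p_2,p_3$ have squared distances
$$(d_{01},d_{02},d_{03},d_{12},d_{13},d_{23})=(38,44,56,20,18,20).\tag{1}$$
This tetrahedron has a periodic branch, found in [AKS, §4.3]. Write $i\leftarrow j$ for moving $p_i$ toward $p_j$.

| Step | Move | Squared length | Next largest |
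|---|---|---|---|
| 1 | $3\leftarrow0$ | 56 | 44 |
| 2 | $0\leftarrow2$ | 44 | 38 |
| 3 | $1\leftarrow2$ | 20 | 18 |
| 4 | $2\leftarrow3$ | 18 | 11 |
| 5 | $3\leftarrow1$ | 11 | 19/2 |
| 6 | $1\leftarrow0$ | 19/2 | 9/2 |
| 7 | $3\leftarrow0$ | 9/2 | 7/2 |
| 8 | $0\leftarrow2$ | 7/2 | 19/8 |
| 9 | $2\leftarrow3$ | 5/4 | 9/8 |

After these steps, $(p_1,p_2,p_3,p_0)$ is congruent to the original tetrahedron scaled by $1/8$. So the matrix $X$ of edge vectors changes to $XQ/8$, where $Q$ preserves the original Gram matrix. In particular, the powers of $Q$ are bounded.

**Lemma 4.** *We win from any five points whose distances are sufficiently close to those of $p_0,p_1,p_1,p_2,p_3$.*

*Proof.* Follow the table, treating the two nearby points as one doubled vertex. If the doubled vertex is $i$ in a step $i\leftarrow j$, move both its points. If it is $j$, move the first one announced and then move $p_i$ toward the second. In either case the new vertex $i$ is doubled and the short edge is halved.

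The doubled vertex takes part in steps 3, 5, 7 and 9, and ends with label $1$ after relabelling. So in each period the short edge shrinks by a factor $16$ and the tetrahedron by a factor $8$.

If $\xi$ is the initial length of the short edge, the rescaled edge matrices satisfy $X_{k+1}=X_kQ+O(2^{-k}\xi)$. Hence $X_k=X_0Q^k+O(\xi)$. By induction all comparisons in the table remain strict forever, and the rescaled short edge has length $2^{-k}\xi$. ∎

## 4. Nearly orthogonal sequences

Call $z_1,\dots,z_N$ *$\epsilon$-orthogonal* if $|\cos\angle(z_j-z_i,\,z_l-z_k)|\le\epsilon$ whenever $i<j<k<l$.

**Proposition 5.** *There are $\epsilon_*>0$ and $N_*$ such that we win from every $\epsilon_*$-orthogonal sequence of $N_*$ vertices.*

*Proof.* Consider $o(1)$-orthogonal sequences of many points. We shall reach a position to which Lemma 4 applies.

**Step 1: a thin needle.** We first obtain a needle of width $o(1)$ whose cluster is again such a sequence. By Ramsey's theorem, either many points form a set of relative diameter $o(1)$, which gives the needle at once, or many points have distances equal up to a factor $1+o(1)$.

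In the second case we may compute with orthonormal vectors, since the comparisons below are strict. Call these points *old*. In a *matching*, we replace each announced pair of old points by its midpoint until one old point $b$ remains. We delete a point first if parity requires it. The squared distances old–old, old–midpoint and midpoint–midpoint are $2$, $\frac32$ and $1$.

After one matching, move half of the midpoints toward $b$, call the resulting set $T$, and delete $b$. Rescale so that the other midpoints are orthonormal, and regard them as the old points. The set $T$ is equilateral with squared side $\frac12$. It is orthogonal to the old points, and its points have squared norm $s=\frac34$.

Whenever $\frac12<s<1$, we can perform another matching and then move all of $T$ toward the remaining old point, because
$$2>1+s>\tfrac32>s+\tfrac12 .$$
After we delete that point and rescale, $s$ becomes $(1+s)/2$ and the squared side of $T$ is halved. Repeating this gives the needle.

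Place the cluster at the origin and let the far point be the unit vector $e$. By Bessel's inequality, a subsequence all of whose differences have $|\cos|\ge\gamma>0$ with $e$ has bounded length. By Ramsey's theorem we may therefore assume that all differences make an angle $\frac\pi2+o(1)$ with $e$.

**Step 2: adding one orthogonal vector.** Fix a small $\delta$ and a much smaller power of two $\theta$. We perform a bounded number of operations, each introducing a vector $w_i$ with $\delta\le|w_i|\le2\delta$. The vectors $e,w_1,w_2,\dots$ will be orthogonal up to $o(1)$. The needle will always consist of:

- a *reservoir* of many points within $o(1)$ of the origin, which is $o(1)$-orthogonal and whose differences make angles $\frac\pi2+o(1)$ with $e$ and all the $w_i$;
- some *marked* points $p=\sum_{i\in I(p)}w_i$;
- a far point $q=a_0e+\sum a_iw_i$, with $|a_0|\in\{1,\frac12\}$.

The last two formulas hold up to $o(1)$ and an error $O(\theta\delta)$ in the span of the $w_i$. So, up to $O(\theta\delta^2)$, the squared distance from $\pm q$ to $p$ exceeds that to the reservoir by
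$$H_\pm(p)=\sum_{i\in I(p)}(1\mp2a_i)|w_i|^2 .$$

*Claim.* Suppose $H_\pm(p)\ge\delta^2/3$ for all marked $p$. For any fixed $k$ and either sign $\sigma$, we can add a new vector $w$ to the $k$ points farthest from $\sigma q$, and replace $q$ by $\sigma q-w/3$. Here squared distances are compared up to $O(\theta\delta^2)$.

To prove this, begin a round. The reservoir is announced last. Among its last three points, two lie in the same half of the reservoir sequence. Delete the third, peel with these two, and retain only the other half of the reservoir. The direction $n$ of the tips is orthogonal, up to $o(1)$, to $e$, to the $w_i$ and to all remaining reservoir differences.

Pull until $\ell\in[\theta\delta,2\theta\delta)$. By Lemma 3(3), a quarter of the reservoir keeps its properties, and we delete the rest. By Lemma 3(2), all feet are $\frac13+o(1)$ or $\frac23+o(1)$. Name the tips so that the reservoir has foot $\frac23+o(1)$, and put $z=\beta-\alpha$.

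Graft at the last point, which belongs to the reservoir. Up to $o(1)$, there is now a new point at $z$, each marked point has been displaced by $0$ or $\frac23z$, and the far point is $-q+\frac43z$. These displacements are the permitted errors $O(\theta\delta)$.

Peel again. The last two points are a reservoir point and $z$, so the tips are $\alpha=q-\frac43z$ and $\beta=q+\frac23z$. Every point is farther from $\alpha$. Grafting at the last point replaces $z$ by $2z$, leaves the other points unchanged, and gives the far point $q+\frac43(2z)$. Repeat this doubling until $2|z|\in[\delta,2\delta)$.

Now peel, move the first $k$ points toward $\alpha$, delete $\alpha$, and move the others toward $\beta$. This adds $w=-2z$ to the first $k$ points and leaves the far point $\pm q-w/3$. An initial switch, if needed, makes the sign equal to $\sigma$. The claim follows.

**Step 3: building the target.** Let $\Lambda$ be a large constant, chosen before $\delta$. Applying the claim with $k=1,3,4,5$ creates marked groups $P_0,P_1,P_2,P_3$ of sizes $1,2,1,1$. All $a_i$ with $i\ge1$ equal $\pm\frac13$, so both $H_+$ and $H_-$ decrease along this list. Continue until the sums of $|w_i|^2$ over the vectors added to
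$$P_0,\qquad P_0\cup P_1,\qquad P_0\cup P_1\cup P_2,\qquad P_0\cup\dots\cup P_3$$
are $31\Lambda\delta^2,\ 9\Lambda\delta^2,\ 9\Lambda\delta^2,\ \Lambda\delta^2$, each up to $4\delta^2$. Through the signs $\sigma$ and a final switch, we can prescribe the final sign of each $a_i$ as we go.

Make one approach. The first point is $P_0$, so each $a_i=\mp\frac13$ becomes $(a_i+1)/2$. Now
$$H_+(p)=\tfrac13\sum_{i\in I(p)}\pm|w_i|^2$$
with the prescribed signs, while every term of $H_-$ is positive. Choosing the signs greedily, we make $H_+$ equal to $80\delta^2,60\delta^2,40\delta^2,20\delta^2$ on $P_2,P_0,P_1,P_3$, each up to $6\delta^2$.

Finally use the claim with $\sigma=+$ to add vectors of total squared length $4\Lambda\delta^2$ to $P_2$ and $7\Lambda\delta^2$ to $P_2\cup P_0$, again up to $4\delta^2$. These operations preserve the new order.

In units of $\Lambda\delta^2$, the squared distances between the groups are now as close as we wish to the $\ell^1$ distances between
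$$(0,4),\quad(31,11),\quad(40,0),\quad(49,11).$$
These are the numbers (1). The two points of $P_1$ are $O(\theta\delta)$ apart, so Lemma 4 applies. ∎

## 5. Tilted needles

We measure progress by
$$\rho(X)=\max_{v,v',q\in X}\frac{\operatorname{dist}(q,\text{ line }vv')}{|v-v'|}.$$
The *tilt* of a vector $u$ along $e$ is $|\cos\angle(u,e)|$.

An *$(\epsilon,m,\eta)$-needle* is a needle $(C\cup\{v'\};q)$ of width at most $\eta$, with $|C|=m$ and a distinguished $v\in C$, such that all differences in $C$ have tilt at least $\epsilon$ along $q-v$. Its *ratio* is $|q-v|/|v-v'|$.

We first need a way to obtain coherent forks.

**Lemma 6.** *Let $a,b$ belong to the cluster of a needle, and put $y(z)=\langle z-a,b-a\rangle/|b-a|^2$. Let $P,F$ be subsets of the cluster of diameter at most $|a-b|/100$. Make thirteen successive pairs of switches. Suppose that in the first switch of each pair the last two points are $a,b$, in some order, and that in the second the last point lies in $F$. Then one of the following holds.*

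1. *Replacing one of the first switches by a peel makes $P$ coherent.*
2. *$y(F)$ is within $\frac1{50}$ of $\frac12$, or of the $y$-value of the last point of one of the first switches.*

*Proof.* Fix $p\in P$. A peel at stage $j$ would give $p$ the foot $t_j=(y(p)+y(q_j))/2$. If (1) fails, each $t_j$ is within $\frac1{200}$ of some $\beta_j\in\mathcal B\subset\frac12\mathbb Z$.

The switch formula gives $t_{j+1}-t_j=y(f_j)-\sigma_j$, where $f_j\in F$ and $\sigma_j\in\{0,1\}$ is the $y$-value of the last point of the first switch. So $\beta_{j+1}-\beta_j+\sigma_j$ is an element of $\frac12\mathbb Z$ within $\frac1{50}$ of $y(F)$, and is therefore independent of $j$.

If (2) also fails, the steps $\beta_{j+1}-\beta_j$ are nonzero, have the same sign, and differ by a factor of at most $3$. But six consecutive $\beta_j$ lie in $\{1,2,4,\dots\}$ or in its reflection $\{0,-1,-3,\dots\}$. Their first and last steps differ by a factor of at least $8$, a contradiction. ∎

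Put $\kappa=1+10^{-7}$.

**Proposition 7.** *Given $0<\epsilon\le10^{-5}$ and positive $K,m',\eta'$, there are $m,\eta$ with the following property. From an $(\epsilon,m,\eta)$-needle of ratio $r$, keeping $\phi=O(1/r)$, we can do one of the following:*

1. *win;*
2. *reach $\rho\ge Kr$;*
3. *reach a $(10^{-6}\epsilon,m',\eta')$-needle of ratio at least $\kappa r$ or, if we prefer, a position with $\rho\ge r/100$.*

*Proof.* Normalize $e=q-v$ to length $1$, put $\xi=|v-v'|=1/r$, and call $x(z)=\langle z-v,e\rangle$ the *level* of $z$. Tilts are taken along $e$. We choose $m$ large, then $\epsilon_1$ small, then $\eta$ small. Here $o(1)$ refers to $\eta\to0$.

The pair $v,v'$ will be carried in every round, and we rescale so that it stays fixed. Until Step 5, the far point or the tips stay within $o(1)$ of $v\pm e$. So if the difference of two points has tilt bounded below, their order of announcement is decided by their levels. A switch exchanges the two sides, so we may replace $e$ by $-e$ at any time.

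Put $c_0=0.9^{400}/100$ and $E_0=10\xi/(c_0\epsilon)$. If at least half the points of $C$ have $|x|\le E_0$, delete the others and delete $v'$. Otherwise delete all points with $|x|\le E_0$ except $v,v'$.

**Step 1: jumps.** Let $b$ be the highest point and $a$ the next, with neither in $\{v,v'\}$. Let $f$ be the lowest point. Peel $a,b$, pull $s-1$ times, and graft. Depending on which graft we use, this replaces $b$ by
$$a-2^s(b-a)\qquad\text{or}\qquad f+2^s(b-a),$$
and leaves all other points of the cluster unchanged. Call these a *near jump* and a *far jump*. Symmetric jumps are available at the bottom.

If $x(b)-x(a)\le L/2$, two values of $s\ge1$ give $2^s(x(b)-x(a))\in[L,4L]$. At least one of them puts the new level at distance at least $L/2$ from the median level of the other points. We call this a jump *of order $L$*.

**Step 2: shrinking the cluster.** We perform the jumps below and stop as soon as the new point makes a difference of tilt less than $\epsilon$ with a point other than $v'$.

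Suppose the lowest level is $-R$ and the top gap is at most $R/80$. We can then *trim* the bottom as follows. A far jump of order $R/40$ from the top puts a point at a level in $[-0.975R,-0.9R]$. Each point below it, lowest first, then makes a near jump of order $R/5$ and lands in $[-0.8R,-0.1R]$. A trim multiplies $R$ by a factor in $[0.9,0.975]$ and adds one point below $v$. The top is trimmed symmetrically.

We proceed in cycles. Let $E=\max|x|$ at the start of a cycle, and delete $v'$ if $E\le E_0$. Orient $e$ so that at least half of the other points lie above $v$. As $m$ is large, some 402 consecutive ones have levels within $c_0E$ of each other. Call them the window. A cycle has three parts.

1. Let each point above the window, and then the top point of the window, make a near jump of order $2E$. They land in $[-8E,-E]$.
2. Trim the bottom 400 times, using the gaps of the window. There are now at least 400 points below $v$, all at levels above $-E/1000$.
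3. Using the gaps between these points, trim the top until it is at most $E/2$. At most 30 trims are needed.

A cycle at least halves $E$ and uses $O(m)$ jumps. Every jump lands at least $c_0E$ from level $0$ and from the median level. In particular, while $v'$ is present, all points other than $v,v'$ have $|x|\ge10\xi/\epsilon$. So $v'$ occupies the same place in the order as $v$.

Apart from changing sides, a jump displaces the far point by $O(E/\epsilon)$. The total displacement over all cycles is a geometric sum and is $o(1)$. If we never stop, then $E\to0$ and we win.

**Step 3: a nearly perpendicular pair.** Suppose we stop with new point $b$. By the median condition, there is a set $U$ of at least $m/5$ points, not containing $v$ or $v'$, whose levels lie on one side of $x(b)$ at distance at least $c_0E$. There are two cases.

- *Case A: all differences $b-z$ with $z\ne v'$ have tilt at least $\epsilon_1$.* The cone $\{u:\langle u,e\rangle\ge\epsilon|u|\}$ is convex, so some neighbour $a$ of $b$ in the order of levels gives a difference of tilt less than $\epsilon$.
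- *Case B: some difference $b-a$ has tilt less than $\epsilon_1$.* Then $|x(a)-x(b)|\le c_0E/10$.

Remove $a$ from $U$ if necessary. In Steps 4 and 5 we assume that $v'$ is still present.

Keep only $a,b,v,v'$ and $U$, and orient $e$ so that $x(b)>0$. If $U$ lies above $b$, let all its points but the last make near jumps far below $v$, with rapidly increasing lengths, and delete the last.

Now $a,b$ are on top. Put $Q=U\cup\{v,v'\}$. All differences in $Q$, except possibly $v-v'$, have tilt at least $\epsilon/2$. The cluster has diameter $D=O_{m,\epsilon}(E)$.

**Step 4: a coherent fork.** We now obtain a fork whose cluster is $Q$, is coherent, and whose direction $n$ has tilt at most $3\epsilon$.

*Case A.* Peel $a,b$ and keep only $Q$ in the cluster. If $a=v$, the peel may use $v'$ instead, which changes the tilt by at most a factor $2$. Pull until $\ell\ge10^3D/\epsilon_1$. All points use the same tip during these pulls.

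Grafting creates a point far above or far below $Q$, as we choose. Choose the side on which the nearest point of $Q$ is neither $v$ nor $v'$. Call that nearest point $a$ and the new point $b$, and apply Lemma 6 with $P=F=Q$. The point $b$ is always last and $|y(F)|\le\frac1{100}$, so alternative (1) holds.

*Case B.* Here *doubling* the top pair means peeling it and grafting at the first point. If $b$ was last, this replaces $\{a,b\}$ by $\{a,\,a-2(b-a)\}$. All lengths below are $O(D)$. As $\epsilon_1$ is small, the top pair stays at least $c_0E/2$ above $Q$.

If alternative (2) of Lemma 6 is about to occur, we double instead of switching. With $b$ last, this changes $y(F)$ from about $\frac12$ or $1$ to about $-\frac14$ or $-\frac12$. A second application of the lemma must then give (1). So we can make $P$ coherent whenever the lemma's diameter hypothesis holds.

If $|a-b|\le\xi/(2K)$, then already $\rho\ge Kr$. Otherwise a bounded number of doublings gives $|a-b|\ge100\xi$. Apply the lemma with $P=\{v,v'\}$. Take $F$ to be the lowest point, or $\{v,v'\}$ if that pair is lowest.

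After the peel, pull until $\ell\ge D$ and graft at the first point, which is the surviving member of the top pair. The pair $v,v'$ is intact. The other points have been displaced along $n$ by at most $\ell$. Ten more doublings give $|a-b|\ge100\operatorname{diam}Q$. Apply the lemma with $P=F=Q$, peel, and keep only $Q$.

In both cases, every difference in $Q\setminus\{v'\}$ has
$$\text{tilt at least }\epsilon/7\text{ along }e,\quad\text{or tilt at least }1/3\text{ along }n.\tag{2}$$
In Case B this follows by writing the difference as $u+sn$, where $u$ has tilt at least $\epsilon/2$, and comparing $|s|$ with $2|u|$.

**Step 5: lengthening the needle.** Pull repeatedly. The set $Q$ and the line through the tips stay fixed. Let $o$ be the point of this line nearest to $v$. Initially the tips are within $4\epsilon$ of $o$, and $|o-v|^2\ge1-16\epsilon^2$. Once $\ell>4\epsilon$, the point $o$ lies between the tips, so the farther tip is $o+sn$ with $\ell/2\le|s|\le\ell$.

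Eventually $\ell$ takes a value $\ell_*\in[\frac1{40},\frac1{20})$. At that time every line through $v$ misses one of the tips by at least $\frac1{100}$, so $\rho\ge r/100$.

Alternatively, stop when $\ell$ equals $\ell_*$, $\ell_*/4$ or $\ell_*/16$, and keep only the farther tip. This gives three possible needles with far points $o+s_in$, where
$$\tfrac1{1280}\le|s_i|\le\tfrac1{20},\qquad |s_i-s_j|\ge\tfrac1{640}\quad(i\ne j).$$
Each has length at least $\kappa$.

For a unit vector $u$ satisfying (2), one of $|\langle u,o-v\rangle|$ and $|\langle u,n\rangle|$ is at least $\epsilon/10$. Hence $|\langle u,\,o+s_in-v\rangle|<10^{-5}\epsilon$ for at most one $i$. By Ramsey's theorem, there are $m'$ points of $U$ whose mutual differences exclude at most one $i$, and whose differences with $v$ exclude at most one more. A remaining $i$ gives the required needle.

**Step 6: the case where $v'$ was deleted.** Now $E\le E_0$. The cluster always had an edge shorter than $\xi$, since $m$ is large. Keep only $a,b$ and $U$, with $U$ below. Peel, and pull until $\ell\ge\frac1{40}$. By Lemma 3(3) and pigeonhole, two points of $U$ end at distance $O(E_0/(\epsilon m))\le\xi/(100K)$. As in Step 5, $\rho\ge Kr$. ∎

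## 6. Reaching a tilted needle at bounded cost

All implied constants in this section are absolute; they may depend on $\epsilon_*$.

**Lemma 8.** *Consider two clusters $\{v,v'\}$ and $W\cup\{b\}$ at distance $1$. Suppose that $W$ has many points, with mutual distances $\gg\xi=|v-v'|$, and that*
$$\operatorname{diam}W\ll\operatorname{dist}(b,W)\ll1 .$$
*Let $n$ be the direction from a point of $W$ to $b$, and suppose all differences in $W$ have tilt at least $\epsilon_*/2$ along $n$. Keeping $\phi=O(\xi)$, we can reach a position of diameter $\asymp1$ consisting of:*

- *a fork whose cluster is a pair at distance $\asymp\xi$, and whose tips have distance $\asymp1$ and direction $\pm n+o(1)$;*
- *a set of many points, of diameter $o(1)$, whose differences have length $\gg\xi$ and tilt at least $\epsilon_*/4$ along $n$.*

*Proof.* Let $w\in W$ have median distance from $v$. We work with the fork $(\{v,v'\};w,b)$. The other points of $W$ are deleted, but we *track* half of them: the half farther from $v$ if $|w-v|\ge|b-v|$, and the nearer half otherwise.

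In one round, a tracked point either stays or is moved toward one of boundedly many points. So, over boundedly many rounds, we may keep a fixed fraction that behaves identically. We stop as soon as $\ell\ge2^{-40}$, except that we do not interrupt Step 2.

**Step 1: initial pulls.** Pull while $t(v)\notin[-2,3]$. If $w$ is the farther tip, the tracked points move within two rounds and then accompany $v$. If $b$ is the farther tip, they are never announced, since their squared distances from $v$ and $v'$ exceed that of $w$ by at most $o(\ell^2)$.

Call the fork *safe* if $t(v)\in[0.2,0.45]\cup[0.55,0.8]$. Pulls preserve safety and carry the pair. After at most three more pulls, either the fork is safe or $t(v)\in[0.45,0.55]$.

**Step 2: passing the near-tie.** In the second case, label the pair so that $\Gamma=|v-\alpha|^2-|v'-\alpha|^2\ge0$.

Suppose $\Gamma\le10\ell^2$. Graft at the first point, and let $y$ be the coordinate along the new edge, with value $0$ at $v$ and $1$ at the new point. Now make approaches. Each halves $|v-q|^2-|v'-q|^2$, up to $o(\ell^2)$. After ten of them, $y(q)$ follows the same recursion as a foot under pulls, except that either option may occur within $0.01$ of $\frac12$. After 20 or 21 approaches, $y(q)$ is within $0.01$ of $\frac23$. The new point is then last, and a peel gives a safe fork.

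Suppose $\Gamma>10\ell^2$. Pull once. If $v$ and $v'$ use the same tip, the fork is safe. Otherwise $t(v)=\frac12+o(1)$, and without rescaling we have, say,
$$v_1=(v+\alpha)/2,\qquad v_1'=(v'+\beta)/2 .$$
Since $\Gamma/4>\ell^2/2$, both tips are farther from $v_1$ than from $v_1'$. Move both toward $v_1$; the tip $\beta$ is announced first. The feet of $v_1,v_1'$ are now $\frac14+o(1)$ and $\frac54+o(1)$. One more pull gives the points
$$\tfrac12\bigl(v_1+\tfrac12(v_1+\beta)\bigr),\qquad \tfrac12\bigl(v_1'+\tfrac12(v_1+\alpha)\bigr).$$
Their difference is exactly $(v-v')/4$ and their feet are $\frac58+o(1)$, so the fork is safe.

Both procedures use boundedly many bisections. So $\phi=O(\xi)$ throughout, and the rescaled pair has length $\asymp\xi$.

Following these rounds shows that the tracked set ends in one of three places.

- It lies on the side of the pair.
- It lies within $o(\ell)$ of the midpoint of the tips. This happens if it accompanied $v_1'$ and then moved toward $\alpha$.
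- It lies at a tip $\gamma$, in the form $\gamma+2^j(z-w)+O(\xi)$ with $z\in W$ and $j\ge-O(1)$.

**Step 3: the remaining pulls.** We may assume $t(v)$ is within $0.01$ of $\{\frac13,\frac23\}$. Pull until $\ell\ge2^{-40}$.

If the tracked set is on the side of the pair, its feet differ by $o(1)$. So it splits at most once, and we keep the larger part.

Otherwise let $\ell$ denote the present tip distance, and let $o$ be the point nearest to $v$ on the line through the tips. Write $u$ for the offset of a tracked point from the midpoint or from $\gamma$, and put $\lambda=2\langle u,o-v\rangle$.

In the midpoint case, its squared distance from $v$ or $v'$ after $k$ pulls exceeds that of the farther tip by $2^k\lambda-\Theta(4^k\ell^2)$. So it moves within boundedly many rounds or never, and pigeonhole suffices.

In the tip case, $u$ has tilt at least $\epsilon_*/3$ along $n$. The tip $\gamma$ is the farther one in every second pull, and in those pulls the corresponding excess is
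$$2^k\lambda+4^k\ell s_k,\qquad |s_k|\asymp|u|\ll\ell,\tag{3}$$
where the sign of $s_k$ does not depend on $k$. Many tracked points fall under one of three cases.

(a) *They have $\lambda\ge-\ell^2/100$.* Unless most have already moved, use the next pull in which $\gamma$ is the farther tip. Move these points and $\gamma$ as they are announced, until one is left, and use that one as the new tip. The fork remains safe, and the tracked set is now on the side of the pair.

(b) *Their values of $-\lambda$ exceed $\ell^2/100$ and agree within a factor $2$.* By (3), none is announced before the situation of (a) is reached.

(c) *Their values of $-\lambda$ exceed $\ell^2/100$, with successive ratios tending to infinity.* If many never move, keep those. Otherwise keep those that move, and in an edge between two tracked points move the one at the tip. A point moved after $k$ pulls lands at $p+2^ku$, where $p$ is $v$, $v'$ or a tracked point moved earlier. It then accompanies $v$. Applying (3) at times $k$ and $k-2$ gives $|2^ku|\asymp|\lambda|/\ell$. So these vectors have rapidly increasing lengths, and every difference of tracked points is dominated by one of them. It therefore has the required length and tilt. ∎

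**Proposition 9.** *There are absolute constants $\epsilon,c>0$ with the following property. Given $m,\eta$, let $\Delta$ be a simplex of sufficiently large dimension and put $r=\max(\rho(\Delta),100)$. Then we can win, or else, keeping $\phi=O(1/r)$, we can reach either $\rho\ge2r$ or an $(\epsilon,m,\eta)$-needle of ratio at least $cr$.*

*Proof.* Let the dimension tend to infinity.

**Step 1: making the short edge perpendicular.** If $\rho(\Delta)<100$, scale to diameter $1$ and put $\xi=1/100$.

Otherwise choose $v,v',q$ attaining $\rho(\Delta)$ and repeatedly switch the needle $(\{v,v'\};q)$. This preserves the distance from $q$ to the line $vv'$. It reduces the distance from the projection of $q$ to the midpoint of $vv'$ by $|v-v'|$ each time, until that distance is at most $|v-v'|$. Scale so that $|q-v|=1$. Then
$$\xi=|v-v'|\le1/r,\qquad \bigl||v-q|^2-|v'-q|^2\bigr|\le2\xi^2.\tag{4}$$
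Wait until an edge of this triangle is about to be announced, and take the whole current simplex as the position. Its diameter is at most $1.01$.

**Step 2: choosing a cluster.** By Ramsey's theorem and Proposition 5, we either win or find a sequence $Z$ of many vertices with
$$|\cos\angle(z_j-z_i,\,z_l-z_k)|>\epsilon_*\qquad(i<j<k<l).\tag{5}$$
All differences after the first two points have tilt greater than $\epsilon_*$ along $z_2-z_1$. By pigeonhole along this direction, any many points of $Z$ contain many points of relative diameter $o(1)$. So we may assume $\operatorname{diam}Z=o(1)$. We may also assume that either $\operatorname{diam}Z\ll\xi$ or all distances in $Z$ are $\gg\xi$.

In the first case, form a needle from $Z$ and a vertex at distance at least $0.4$. If some difference in $Z$ has tilt at most $\frac12$, then $\rho\gg r$. Otherwise we have the required needle, with ratio $\gg r$.

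So assume the second case. Then (4) holds, and we may assume $\operatorname{dist}(v,Z)\ge10\xi$.

**Step 3: separating $Z$ from the pair.** Suppose $\operatorname{dist}(v,Z)<\frac1{30}$. Begin moving the points of the needle $(Z\cup\{v,v'\};q)$. If a third of $Z$ moves before either of $v,v'$, or is still unmoved after both, stop. That third is then at distance $\asymp1$ from the pair.

Otherwise a third of $Z$ is announced between the two, say after $v$ and before $v'$. Keep only this third, and complete a switch with last point $v'$. For the new far point $q^*=2v'-q$,
$$|z-q^*|^2-|v'-q^*|^2=2|z-v'|^2-\bigl(|z-q|^2-|v'-q|^2\bigr).$$
By (4), this is at least $160\xi^2$ for the retained points of $Z$ and at most $2\xi^2$ for $z=v$. So in the next round $Z$ moves first, and again it is separated from the pair.

**Step 4: applying Lemma 8.** Choose many points $W\subset Z$ of relative diameter $o(1)$, and $b\in Z$ at distance at least $\frac13\operatorname{diam}Z$ from them. Keep at least half of $W$, all on one side of $b$ in the sequence, and remove the retained point closest to $b$ in index. By (5), Lemma 8 applies.

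Let $v,v',\alpha,\beta$ and $W'$ be its output. Up to $o(1)$, these lie in an affine space of dimension at most $3$. By Ramsey's theorem we may assume that the unit directions of all differences in $W'$ project to $\pm g+o(1)$ in this space, for a single vector $g$. Then $|\langle g,\beta-\alpha\rangle|\asymp1$.

**Step 5: merging.** If the distance from $W'$ to the pair is $o(1)$, we first separate them. For one tip $\gamma$ we have $|\langle g,\gamma-v\rangle|\asymp1$. The distances from $\gamma$ to the points of $W'$ then differ by $\gg\xi$, so at most one of these points is announced between $v$ and $v'$. We can therefore separate as in the first paragraph of Step 3.

Now use the clusters $W'$ and $\{v,v'\}$. Move points of $W'$ until one point $w$ remains, and then move $v,v'$ toward $w$. At least half the moved points used the same endpoint, say $v$. Together with $(v+w)/2$, they form a homothetic copy $C$ of a subset of $W'$.

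Keep track of the two tips during this step. Each is moved boundedly often, since the diameter stays $\asymp1$. A bisection is inverted by an affine combination with bounded coefficients. So the original $\alpha,\beta$ are, up to $o(1)$, bounded affine combinations of a point $z\in C$, the point $w$ and the two tracked tips.

One of the last three points, $q$, therefore satisfies $|\langle g,q-z\rangle|\asymp1$. With far point $q$, the set $C$ and the moved pair form the required needle. ∎

## 7. Proofs of the main results

*Proof of Theorem 1.* Take $\epsilon\le10^{-5}$ and $c$ from Proposition 9. Put $K=2/c$ and choose $J$ with $\kappa^J\ge100K$. Choosing the parameters backwards, we obtain $m,\eta$ for which Proposition 7 can be applied $J+1$ times in succession to an $(\epsilon,m,\eta)$-needle. In the last application we use the second option of alternative (3).

So from such a needle of ratio $r'$ we either win or reach $\rho\ge Kr'$. Let $d_0$ be the dimension that Proposition 9 requires for these $m,\eta$.

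From any simplex of dimension at least $d_0$, with $r=\max(\rho,100)$, we can now either win or reach a descendant with $\rho\ge2r$, keeping $\phi=O(1/r)$ on the way. The descendant has the same dimension, so we can repeat the argument using all its vertices. If no repetition ends in a win, then $\rho\to\infty$ at the ends of the repetitions and $\phi\to0$ along the whole branch. This is again a win. ∎

*Proof of Corollary 2.* Let $h_p$ be the altitude from the vertex $p$, and put $\psi=\min_{p\ne q}h_p/|p-q|$. Then $\vartheta\le\phi\le\psi\le2\phi$.

One child always has no larger $\psi$. Indeed, let $p,q$ attain the minimum. If the announced edge contains $p$, move $p$, which halves both $h_p$ and that longest edge. Otherwise choose a child containing $q$.

We claim there is $k_0$ such that every simplex, under every rule, has a descendant with $\psi<\epsilon$ within $k_0$ generations. Otherwise there would be arbitrarily deep trees on which $\psi\ge\epsilon$. The set $\{\psi\ge\epsilon\}$ is compact modulo similarity, and being a longest edge is a closed condition. A diagonal limit would then give a simplex and a rule with $\psi\ge\epsilon$ on the entire tree, contradicting Theorem 1.

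So every node has a descendant exactly $k_0$ generations later with $\vartheta<\epsilon$. This gives the stated fraction. A uniformly random point chooses each child with probability $\frac12$, so its branch meets $\{\vartheta<\epsilon\}$ infinitely often almost surely. Letting $\epsilon\to0$ completes the proof. ∎
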